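# Generalized Meixner theorem: characterization of the Mehler kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n(x)$, $\deg P_n=n$, be polynomials with generating function
$$\sum_{n\ge0}P_n(x)t^n=\exp\big(H_0(t)+xH_1(t)+\dots+x^kH_k(t)\big),\qquad H_k\neq0,$$
that is, polynomials of B-type $k-1$ in Sheffer's classification. Suppose that they are orthogonal or, more generally, that they satisfy a recurrence relation of fixed length. No positivity, convergence or normalization of the leading coefficients is assumed. For $k=1$ the orthogonal solutions form the Meixner class. We prove that for $k\ge2$, apart from the powers $\kappa_n(x-x_0)^n$: (i) $k=2$ and the recurrence has three terms; (ii) up to a change of variables, the generating function is the Mehler kernel divided by $1$, $1-t$, $1+t$ or $1-t^2$. The corresponding weights are the Gaussian multiplied by $1$, $x-y$, $x+y$ or $x^2-y^2$. This determines the orthogonal and $d$-orthogonal polynomials of every finite B-type.

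## 1. Introduction

Let $P_n(x)$, $n\ge 0$, be complex polynomials with $\deg P_n=n$ and $P_0=1$. We consider recurrence relations
$$xP_n(x)=\sum_{j=-1}^{d}b_j(n-j)\,P_{n-j}(x),\qquad P_{-1}=P_{-2}=\dots=0, \tag{1.1}$$
where $d\ge0$ is fixed. By Favard's theorem [4], orthogonality with respect to a quasi-definite functional is the case $d=1$, $b_1(n)\ne0$. The case $d>1$, $b_d(n)\neq0$, defines the $d$-orthogonal polynomials.

Meixner [9] found the orthogonal polynomials generated by $A(t)e^{xH(t)}$. In the positive case they are the Hermite, Laguerre, Charlier, Meixner and Meixner–Pollaczek polynomials; see [2, 7] for the history.

Sheffer [12] placed these generating functions at the bottom of a hierarchy. A sequence has *B-type* $k-1$ if
$$G(x,t)=\sum_{n\ge0}P_n(x)t^n=\exp\Big(\sum_{i=0}^kx^iH_i(t)\Big),\qquad H_i(0)=0,\quad H_k\neq0, \tag{1.2}$$
where the $H_i$ are formal power series. Equivalently, $dP_n/dx=\sum_{j\ge1}T_j(x)P_{n-j}$, where the polynomials $T_j$ do not depend on $n$ and have maximal degree $k-1$. The question is which of these types contain orthogonal polynomials, and what those polynomials are.

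For $k=1$ the answer is known for every $d$ [13]. Results are also known for generating functions $F(xt-R(t))$ [3, 10]. For $k\geq2$, non-existence results were given by Al-Salam [1] and, for $k=2$, by Galiffa [6]. Such results cannot hold for arbitrary leading coefficients, because Mehler's formula for the Hermite polynomials has the form (1.2) with $k=2$.

To our knowledge, the solutions of (1.1), (1.2) had not been classified for any $k\ge2$. We classify them for all $k$ and $d$. Section 2 describes the examples, and Sections 3 and 4 prove that there are no others (Theorem 2).

Throughout, $\theta=t\,d/dt$, and **a prime denotes $\theta$ applied to a function of $t$**.

## 2. The Mehler case

Let $He_n$ be the monic Hermite polynomials, orthogonal for $d\gamma=(2\pi)^{-1/2}e^{-x^2/2}dx$. Mehler's formula [5] is
$$M(x,y;t)=\sum_{n\ge0}He_n(x)He_n(y)\frac{t^n}{n!}=\frac1{\sqrt{1-t^2}}\exp\frac{2xyt-(x^2+y^2)t^2}{2(1-t^2)} .$$
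Fix $y\in\mathbb C$ and $\varepsilon_+,\varepsilon_-\in\{0,1\}$, and put
$$G(x,t)=\frac{M(x,y;t)}{(1-t)^{\varepsilon_+}(1+t)^{\varepsilon_-}}. \tag{2.1}$$
This has the form (1.2) with $k=2$. The coefficient of $x^n$ in $P_n$ is $He_n(y)/n!$. So the condition $\deg P_n=n$ becomes
$$He_n(y)\ne0\quad\text{for all } n. \tag{2.2}$$
When $\varepsilon_++\varepsilon_-=1$, the $P_n$ are the classical kernel polynomials [4] of the Hermite family. Define
$$\mathcal L[f]=\int f(x)\,(x-y)^{\varepsilon_+}(x+y)^{\varepsilon_-}\,d\gamma(x). \tag{2.3}$$

For a monic polynomial $g$ of degree $l$, the expression $\int g(x)M(x,y;t)\,d\gamma(x)$ is a polynomial in $t$ with leading term $He_l(y)t^l$. Its values at $t=\pm1$ are $g(\pm y)$. Both facts follow by expanding $g$ in Hermite polynomials.

Take $g=x^m(x-y)^{\varepsilon_+}(x+y)^{\varepsilon_-}$. The resulting polynomial in $t$ is divisible by the denominator of (2.1). Hence $\mathcal L[x^mG]$ is a polynomial in $t$ of exact degree $m$. This says that $\mathcal L[x^mP_n]=0$ for $m<n$ and $\mathcal L[x^nP_n]\ne0$.

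Suppose next that $\mathcal L/\mathcal L[1]$ is given by a positive measure after a complex affine change of $x$. The Laplace transform of this measure is
$$\pi(s)e^{a^2s^2/2+bs},\qquad a\ne0,$$
where $\pi(s)$ is $1$, $1\mp as/y$ or $1+a^2s^2/(1-y^2)$ according as $\varepsilon_++\varepsilon_-=0,1,2$. The transform is positive on the real line, so its zeros form non-real conjugate pairs. This excludes a linear $\pi$.

If $\pi$ is quadratic, it is real, and so $a^2$ and $b$ are real. The transform cannot tend to zero at both ends of the real line, so $a^2>0$ and $y^2$ is real. By uniqueness of Laplace transforms, the measure is an affine image of $(x^2-y^2)\,d\gamma/(1-y^2)$. This is positive only for imaginary $y$. Conversely, every imaginary $y\neq0$ satisfies (2.2), since Hermite zeros are real. We have proved the following.

**Theorem 1.** *Under condition (2.2), the polynomials generated by (2.1) have B-type 1 and are orthogonal with respect to (2.3). Up to affine changes, the positive measures arising in this way are $e^{-x^2/2}dx$ and $(x^2+c^2)e^{-x^2/2}dx$, $c>0$.*

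## 3. General case. Passing to formal recurrence coefficients

Assume (1.1) and (1.2). Since $\deg P_n\le n$, both $G$ and $\log G$ are power series in $t$ and $xt$. Therefore
$$h_i(t):=H_i'(t)=\eta_it^i+O(t^{i+1}),\qquad \eta_0=0,$$
and $\eta_1\ne0$ because $\deg P_1=1$. Put $q(x)=\sum_i h_i(t)x^i$, so that $\theta G=q(x)G$.

Relation (1.1) says that $xG=XG$, where
$$X=\sum_{j=-1}^d t^jb_j(\theta),\qquad b_{-1}(0)=0 .$$
Thus $x^iG=X^iG$ for every $i$. The $P_n$ are linearly independent, so we obtain the operator identity
$$\theta=\sum_{i=0}^kh_i(t)X^i. \tag{3.1}$$
For $k=1$ it gives $X=h_1^{-1}(\theta-h_0)$. The recurrence then holds exactly when $1/h_1$ and $h_0/h_1$ are Laurent polynomials of degree at most $d$. This is the classical argument [7, 13].

For general $k$, use the rule $b(\theta)t^j=t^jb(\theta+j)$ to write $X^i=\sum_jt^jb_{ij}(\theta)$. For large $n$, each $b_{ij}(n)$ is a polynomial in the shifts $b_l(n+s)$. If $h_i=\sum_m h_{im}t^m$, then (3.1) gives the finite relations
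$$\sum_{i,j}h_{i,m-j}\,b_{ij}(n)=n\,\delta_{m0},\qquad m=0,1,2,\dots \tag{3.2}$$

Let $\kappa_n\ne0$ be the leading coefficient of $P_n$. With $z=xt$ we have
$$G=K(z)\sum_{j\ge0}t^j\Phi_j(z),\qquad K(z)=\sum_n\kappa_nz^n=\exp\sum_{i\ge1}\frac{\eta_i}{i}z^i,$$
where the $\Phi_j$ are polynomials and $\Phi_0=1$. Let $r$ be the degree of $E(z)=\sum\eta_iz^i$, so $1\le r\le k$. Then
$$n\kappa_n=\sum_{i=1}^r\eta_i\kappa_{n-i}. \tag{3.3}$$

The coefficient of $x^n$ in $P_{n+j}$ is the coefficient of $z^n$ in $K\Phi_j$. It is therefore a combination of $\kappa_n,\kappa_{n-1},\dots$ with constant coefficients. Comparing the coefficients of $x^{n+1},\dots,x^{n-d}$ in (1.1) gives a triangular system for the $b_j$. Hence each $b_j(n)$ is a fixed rational function of finitely many shifts of $\kappa_n$. This function is homogeneous of degree zero, and its denominator is a product of shifts. In particular, $b_{-1}(n)=\kappa_{n-1}/\kappa_n$.

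These sequences may oscillate irregularly, as they do in Section 2 for real $y$. We shall replace them by formal series.

Let $\mathbb F=\mathbb C((n^{-1/r}))$, with the automorphism $\sigma:n\mapsto n+1$. The *order* of a nonzero series is its largest exponent of $n$. For $0\ne\rho\in\mathbb F$, define $\rho^{[l]}$, $l\in\mathbb Z$, by
$$\rho^{[0]}=1,\qquad\rho^{[l+1]}=\rho^{[l]}\rho(n-l).$$
Thus $\rho^{[l]}$ plays the role of $\kappa_{n-l}/\kappa_n$, and the analogue of (3.3) is
$$n=\sum_{i=1}^r\eta_i\rho^{[i]}. \tag{3.4}$$
For each of the $r$ roots $\lambda$ of $\eta_r\lambda^r=1$, this equation has a solution $\rho=\lambda n^{1/r}+\cdots$. Indeed, each further coefficient is determined by a linear equation with coefficient $r\eta_r\lambda^{r-1}\neq0$. Call these solutions $\rho_1,\dots,\rho_r$.

**Lemma 1.** *One of the solutions $\rho=\rho_\nu$ has the following property. If a homogeneous polynomial over $\mathbb C(n)$ in variables $u_l$, $l\in\mathbb Z$, vanishes at $u_l=\kappa_{n-l}$ for all large $n$, then it vanishes at $u_l=\rho^{[l]}$.*

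*Remark.* The proof is an elementary version of the action of a torus on formal solutions, familiar from the Galois theory of difference equations [11].

*Proof.* For $g=cn^s(1+\cdots)\in\mathbb F$, let $\chi(g)$ be the part of $\log(g/(cn^s))$ with exponents greater than $-1$. Then
$$\chi(g_1g_2)=\chi(g_1)+\chi(g_2),\qquad\chi(\sigma g)=\chi(g).$$

The values $\chi(\rho_\nu)$ are distinct. Otherwise $\rho_{\mu}=\omega\rho_\nu(1+O(1/n))$ for some constant $\omega\ne1$. By (3.4), both $E(\rho_\mu)$ and $E(\rho_\nu)$ equal $n+O(1)$. So $E(\omega\rho_\nu)-E(\rho_\nu)=O(1)$. This is impossible, since $\eta_1\neq0$ makes $E(\omega z)-E(z)$ a nonconstant polynomial.

Use the relations $(n-l)u_l=\sum_i\eta_iu_{l+i}$ to express all $u_l$ linearly through $u_0,\dots,u_{r-1}$. Extend $\sigma$ to $\mathbb F[u_0,\dots,u_{r-1}]$ by $\sigma u_l=u_{l-1}$. Let $I$ be the $\mathbb F$-span of the forms over $\mathbb C(n)$ that vanish at $u_l=\kappa_{n-l}$ for large $n$. It is a $\sigma$-stable homogeneous ideal. It contains no power of $u_0$, because $\kappa_n\ne0$ and membership in a subspace is unchanged by extension of scalars.

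Introduce new variables by
$$u_l=\sum_{\nu=1}^r\rho_\nu^{[l]}v_\nu .$$
For $0\le l<r$ this substitution is invertible, since its leading terms form a Vandermonde matrix. By (3.4) it then holds for all $l$. Applying $\sigma$ gives $\sigma v_\nu=v_\nu/\rho_\nu(n+1)$. Hence $\sigma \mathbf m=\mu(\mathbf m)\mathbf m$, with $\mu(\mathbf m)\in\mathbb F$, for every monomial $\mathbf m$ in the $v_\nu$.

In each degree take a reduced row echelon basis of $I$ with respect to these monomials. Let $\Psi=\mathbf m_0+\sum g_j\mathbf m_j$ be a basis element, with pivot $\mathbf m_0$ and $g_j\neq0$. The form $\sigma\Psi\in I$ contains no other pivot, so it equals $\mu(\mathbf m_0)\Psi$. It follows that $\mu(\mathbf m_j)/\mu(\mathbf m_0)=g_j/\sigma g_j$, and therefore $\chi(\mu(\mathbf m_j))=\chi(\mu(\mathbf m_0))$.

Choose a real linear functional taking distinct values on the $\chi(\rho_\nu)$, and use these values as weights of the $v_\nu$. We have shown that $I$ is spanned by forms whose monomials all have the same degree and the same weight.

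Since $u_0=\sum v_\nu$, not all the $v_\nu$ are nilpotent modulo $I$. Take the non-nilpotent $v_\nu$ of largest weight. If one of the spanning forms contained $v_\nu^N$, each of its other monomials would contain a variable of larger weight. Those variables are nilpotent, so $v_\nu$ would be nilpotent too.

Thus no form in $I$ contains a pure power of $v_\nu$. Setting $v_\nu=1$ and all other variables equal to zero annihilates $I$. This is the substitution $u_l=\rho_\nu^{[l]}$. ∎

Substitute $\rho^{[l]}$ for $\kappa_{n-l}$ in the expressions for the $b_j(n)$. No denominator vanishes. The substitution commutes with shifts of $n$, because the expressions have degree zero. By Lemma 1, the resulting series $b_j\in\mathbb F$ satisfy (3.2) **with the original functions $h_i$**. From now on $X$ denotes the formal symbol
$$X(t,n)=\sum_{j=-1}^dt^jb_j(n).$$

Symbols are multiplied as formal pseudodifferential operators:
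$$A\circ B=\sum_{l\ge0}\frac1{l!}\,\partial_n^lA\;\theta^lB. \tag{3.5}$$
This is the Taylor expansion of the rule $b(\theta)t^j=t^jb(\theta+j)$. With powers taken in this sense, (3.2) becomes
$$\sum_{i=0}^kh_i(t)X^i=n. \tag{3.6}$$

Since $b_{-1}=\rho$, the order $s$ of $X$ is at least $1/r$. The left side of (3.6) has order $ks$, so $s=1/k$. As $r\le k$, we conclude that
$$r=k,\qquad X=\sum_{l\ge0}f_l(t)\,n^{(1-l)/k}. \tag{3.7}$$
Here all $f_l$ lie in the span of $t^{-1},\dots,t^d$, and $f_0$ has a nonzero $t^{-1}$ term.

Comparing the coefficients of $n^{i/k}$ in (3.6), for $i=k,k-1,\dots,0$, gives
$$h_k=f_0^{-k},\qquad h_i\in\mathbb C[t,t^{-1},f_0^{-1}]. \tag{3.8}$$
So (3.6) has rational coefficients and can be expanded at any point $t$.

## 4. Equation for the symbol $X(t,n)$

In this section $k\ge2$. We study (3.6) at $t=\infty$ and at the zeros of $f_0$. Two facts are needed at both places.

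**Lemma 2.** $\displaystyle f_{k+1}=-\frac{k-1}{2k}\,f_1'$.

*Proof.* Write $\xi$ for the series (3.7) when it is multiplied in the ordinary commutative way. Subscripts $n$ and $x$ denote derivatives. By (3.5),
$$X^i=\xi^i+\binom i2\xi^{i-2}\xi_n\xi'+O(n^{i/k-2}).$$
Hence $n=q(\xi)+\frac12q_{xx}(\xi)\xi_n\xi'+O(n^{-1})$, and the middle term is $O(1)$.

Let $\zeta=f_0n^{1/k}+\cdots$ be the Puiseux root of $q(\zeta)=n$. Then $\xi-\zeta=O(n^{1/k-1})$, and
$$q_x(\zeta)(\xi-\zeta)=-\tfrac12q_{xx}(\zeta)\zeta_n\zeta'+O(n^{-1}).$$
Differentiating $q(\zeta)=n$ twice gives $q_{xx}\zeta_n^2=-q_x\zeta_{nn}$. Therefore
$$\xi=\zeta+\frac{\zeta_{nn}}{2\zeta_n}\,\zeta'+O(n^{1/k-2}).$$

The sum of the $k$ conjugates of $\zeta$ is $-h_{k-1}/h_k$, which does not depend on $n$. So $\zeta$ has no $n^{-1}$ term. Moreover,
$$\frac{\zeta_{nn}}{\zeta_n}=\Big(\frac1k-1\Big)n^{-1}+O(n^{-1-2/k}),\qquad\zeta'=f_0'n^{1/k}+f_1'+O(n^{-1/k}).$$
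Taking the coefficient of $n^{-1}$ in $\xi$ proves the lemma. ∎

**Lemma 3.** *Let $a\in\mathbb F$ have order $0$ and leading coefficient $\alpha$. Suppose that its coefficient of $n^{-1}$ is $\alpha\beta$ with $\beta<0$. Then, for any integer $D\ge1$, the products*
$$a(n)a(n+D)\cdots a(n+(i-1)D),\qquad i=0,1,2,\dots,$$
*are linearly independent over $\mathbb C$.*

*Proof.* Put $Tg=\alpha^{-1}a(n)g(n+D)$, so that the products are $\alpha^iT^i1$. For $\lambda\ne1$ the operator $T-\lambda$ is injective, since it multiplies leading terms by $1-\lambda$. A linear dependence would therefore give $(T-1)^N1=0$ for some $N$.

If $a/\alpha-1$ has order greater than $-1$, then $T-1$ is also injective. Otherwise $T-1$ sends a series with leading term $cn^s$, $s\le0$, to one with leading term $(\beta+Ds)cn^{s-1}\neq0$. In both cases $(T-1)^N1\ne0$. ∎

For a constant $x_0$, put $Y=X-x_0$ and $q(x)=\sum g_i(t)(x-x_0)^i$. Then (3.6) reads
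$$\sum_{i=0}^kg_i(t)Y^i=n. \tag{4.1}$$
The $g_i$ belong to the ring in (3.8), and $g_i=O(t^i)$ at $t=0$.

**Lemma 4.** *Let $x_0$ be the constant term of $f_1$, and let $t^D$ be the highest power of $t$ in $Y$. Then $\deg f_0=D$. If $D=-1$, then $P_n=\kappa_n(x-x_0)^n$.*

*Proof.* Let $t^Da(n)$ be the highest term of $Y$, and let $s$ be the order of $a$. Expand (4.1) at $t=\infty$. Let $W$ be the maximum of $\deg g_i+iD$, and let $\Lambda$ be the set of indices attaining it. Necessarily $W\ge0$. The coefficient of $t^W$ gives
$$\sum_{i\in\Lambda}c_i\,a(n)a(n+D)\cdots a(n+(i-1)D)=n\,\delta_{W0},\qquad c_i\ne0. \tag{4.2}$$

Suppose $s=0$. Then $D\neq-1$, since $b_{-1}$ has order $1/k$, and $D\ne0$ by the choice of $x_0$. The left side of (4.2) has order at most zero, so it must vanish. By Lemma 2, the series $a$ satisfies the hypothesis of Lemma 3 with $\beta=-D(k-1)/(2k)$. This is a contradiction.

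Thus $s\ne0$, and the summands in (4.2) have distinct orders $is$. Their sum is nonzero, so $W=0$ and $s>0$. This means that $t^D$ occurs in $f_0$.

If $D=-1$, then $f_0$ is a monomial and the $g_i$ are Laurent polynomials. Since $W=0$, we have $\deg g_i\le i$. Together with $g_i=O(t^i)$, this makes $g_i$ a constant multiple of $t^i$. So $G$ is a function of $(x-x_0)t$. ∎

The main restriction comes from the zeros of $f_0$.

**Lemma 5.** *If $f_0$ has a zero $t_0\neq0$ of multiplicity $m$, then $k=2$ and $m=1$.*

*Proof.* Put $t=t_0e^\tau$, so that $\theta=\partial_\tau$, and take $x_0=f_1(t_0)$ in (4.1). Give the monomial $\tau^jn^s$ the weight $s-j$. Weights add under the product (3.5).

Write $u^{\underline j}=\Gamma(u+1)/\Gamma(u+1-j)$ for $j\in\mathbb Z$. This is a rational function of degree $j$, where degree means order of growth at $u=\infty$. To a finite sum $A=\sum c_j\tau^jn^{w+j}$ of weight $w$, attach
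$$\widehat A(u)=\sum c_ju^{\underline j}.$$
If $B$ is homogeneous and has no negative powers of $\tau$, then
$$\widehat{A\circ B}(u)=\widehat A(u)\,\widehat B(u+w). \tag{4.3}$$
For monomials with $\tau$-degrees $j$ and $J$, this follows from Vandermonde's identity:
$$\sum_l\binom Jl(w+j)^{\underline l}\,u^{\underline{j+J-l}}=u^{\underline j}\,(u+w)^{\underline J}.$$

The series $Y$ has only nonnegative powers of $\tau$, and its order in $n$ is $1/k$. So its part $Y_0$ of highest weight is a finite sum. Let $w$ be this weight, and let $\tau^\delta n^s$ be the monomial of $Y_0$ with the largest power of $\tau$. Then $s=w+\delta\le1/k$, and $p=\widehat{Y_0}$ is a polynomial of degree $\delta$.

Let $c_i\tau^{j_i}$ be the first term of the Laurent expansion of $g_i$, when $g_i\neq0$. Let $W$ be the maximum of $iw-j_i$, attained on the set $\Lambda$. The right side of (4.1) has weight $1$, so $W\ge1$. By (4.3), the part of (4.1) of weight $W$ gives
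$$\sum_{i\in\Lambda}c_i\,u^{\underline{j_i}}\prod_{l=0}^{i-1}p(u-j_i+lw)=\delta_{W1}. \tag{4.4}$$
The $i$-th summand has degree $j_i+i\delta=is-W$. There are two cases.

**(i) $s=0$.** Since $Y$ has no constant term, $\delta\ge1$. Also $w=-\delta$, and $W$ is an integer. By Lemma 2,
$$Y_0=\alpha\big(\tau^\delta+\beta\tau^{\delta-1}n^{-1}+\cdots\big),\qquad \alpha\neq0,\quad\beta=-\frac{\delta(k-1)}{2k}<0 .$$
Hence $a(u)=p(u)/u^{\underline\delta}=\alpha(1+\beta/u+\cdots)$. The left side of (4.4) equals
$$u^{\underline{-W}}\sum_{i\in\Lambda}c_i\prod_{l=1}^ia(u+W+l\delta).$$
This tends to zero as $u\to\infty$, so by (4.4) it vanishes identically. That contradicts Lemma 3, applied with $D=\delta$. So case (i) does not occur.

**(ii) $s\ne0$.** Now the summands of (4.4) have distinct degrees, so their sum is nonzero. Hence $W=1$, and $is=1$ for some $i\in\Lambda$. Since $s\le1/k$ and $i\le k$, we get $s=1/k$ and $k\in\Lambda$.

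The monomial $\tau^\delta n^s$ therefore comes from the first nonzero term of $f_0n^{1/k}$. Thus $\delta=m$ and $w=1/k-m$.

For $i\in\Lambda$ the number $j_i=iw-1$ is an integer, so $\Lambda\subset\{0,k\}$. The part of (4.1) of weight $1$ is
$$c_k\tau^{-mk}Y_0^k+c\,\tau^{-1}=n,$$
where $c$ may be zero. Multiply on the left by $\tau^{mk}$ and use (4.3):
$$c_k\prod_{l=0}^{k-1}p(u+lw)=u^{\underline{mk-1}}\,(u-mk+1-c). \tag{4.5}$$

Count integer roots with multiplicity. The right side has at least $mk-1$. The numbers $lw$, $0\le l<k$, are distinct modulo $\mathbb Z$. So each of the $m$ roots of $p$ contributes at most one integer root to the left side. It follows that $mk-1\le m$, which forces $k=2$ and $m=1$. ∎

Exclude from now on the powers $\kappa_n(x-x_0)^n$. By Lemma 4, $D=\deg f_0\ge0$. Since $f_0$ has a simple pole at the origin, it has $D+1\ge1$ nonzero zeros, counted with multiplicity. By Lemma 5, **$k=2$ and all these zeros are simple**. It remains to determine $q$.

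The coefficients of $n$ and $n^{1/2}$ in (3.6) give $h_2=f_0^{-2}$ and $h_1=-2f_1h_2$. So (3.6) becomes
$$X\circ X-2f_1X+h_0/h_2=f_0^2\,n. \tag{4.6}$$
By (3.5), the coefficient of $n^{1-N/2}$ in $X\circ X$ is
$$\sum_{i+j+2l=N}\binom{(1-i)/2}{l}f_i\,\theta^lf_j .$$
For $N=2$, equation (4.6) yields
$$q(x)=\frac{(x-f_1)^2}{f_0^2}+R(t),\qquad R=-\frac{2f_2+f_0'/2}{f_0}. \tag{4.7}$$
For $N=4$ it yields
$$2f_0f_4+f_2^2+\tfrac12(f_0f_2'-f_2f_0')-\tfrac18f_0f_0''=0. \tag{4.8}$$

Let $t_0$ be a zero of $f_0$, so that $f_0'(t_0)\ne0$. In the next formulas all functions are evaluated at $t_0$. The equations for $N=5$ and $N=6$ are
$$2f_2f_3-\tfrac12f_2f_1'-f_3f_0'=0, \tag{4.9}$$
$$2f_2f_4+f_3^2-f_3f_1'-\tfrac12f_2f_2'-\tfrac32f_4f_0'+\tfrac38f_2f_0''=0. \tag{4.10}$$
The derivative of (4.8) is
$$2f_0'f_4+2f_2f_2'-\tfrac12f_2f_0''-\tfrac18f_0'f_0''=0. \tag{4.11}$$

Equation (4.8) itself gives
$$f_2=\tfrac12\varepsilon f_0',\qquad\varepsilon\in\{0,1\}. \tag{4.12}$$
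By Lemma 2, $f_3=-f_1'/4$. So (4.9) reads $f_1'\,(f_0'/4-f_2)=0$. The second factor is nonzero by (4.12), hence $f_1'=f_3=0$.

If $\varepsilon=0$, then (4.10) gives $f_4=0$, and (4.11) gives $f_0''=0$. If $\varepsilon=1$, these two equations give, respectively,
$$2f_4+f_2'=\tfrac34f_0'',\qquad 2f_4+f_2'=\tfrac38f_0'',$$
and again $f_0''=0$. Thus
$$f_1'(t_0)=f_0''(t_0)=0\quad\text{at every zero }t_0\text{ of }f_0. \tag{4.13}$$

The $t^{-1}$ terms cancel in $f_0''-f_0$, so this is a polynomial of degree at most $D$. It vanishes at $D+1$ distinct points, and hence identically. Therefore $f_0$ contains only the powers $t^{-1}$ and $t$, and $D=1$. By Lemma 4, $f_1$ and $f_2$ also lie in the span of $t^{-1},1,t$.

Rescale $t$ so that the zeros of $f_0$ are $\pm1$. By (4.13), $f_1$ is then a constant plus a multiple of $t+t^{-1}$. After an affine change of $x$ in (4.7), we may assume that
$$f_0^2=-\frac{(1-t^2)^2}{t^2},\qquad f_1=\frac y2\,(t+t^{-1})$$
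for some $y\in\mathbb C$.

The rational function $R$ is bounded at $0$ and $\infty$, and its only poles are $\pm1$. By (4.12), its principal parts there are $-(\frac12+\varepsilon_\pm)/\tau$, where $t=\pm e^\tau$ and $\varepsilon_\pm\in\{0,1\}$. This determines $R$ up to a constant. The constant is fixed by the vanishing of $q$ at $t=0$. We obtain
$$\theta\log G=-\frac{\big(xt-\frac y2(1+t^2)\big)^2}{(1-t^2)^2}+\frac{y^2}4+\Big(\frac12+\varepsilon_+\Big)\frac t{1-t}-\Big(\frac12+\varepsilon_-\Big)\frac t{1+t}.$$
This is the result of applying $\theta$ to the logarithm of (2.1). Since $G(x,0)=1$, the two generating functions coincide. Condition (2.2) holds because $\deg P_n=n$. Together with Theorem 1, this proves the main result.

**Theorem 2.** *Let $P_n$, $\deg P_n=n$, be generated by (1.2) with $k\ge2$. They satisfy a recurrence (1.1) for some $d$ if and only if one of the following holds:*

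*(i) $P_n=\kappa_n(x-x_0)^n$ for some $x_0$;*

*(ii) $k=2$ and, after substitutions $x\mapsto ax+b$, $t\mapsto ct$ with $ac\neq0$, the generating function is (2.1), with $y$ satisfying (2.2).*

*In particular, there are no orthogonal polynomials of finite B-type greater than $1$. Those of B-type $1$ are exactly the polynomials of Theorem 1, up to these substitutions. For $d\ge2$ there are no $d$-orthogonal polynomials of finite positive B-type.*

## 5. Concluding remarks

For $k=1$ one may assume that $n!P_n$ is monic, after rescaling $t$. For $k\ge2$ this normalization loses every solution. Indeed, it means $K(z)=e^z$ and $r=1$, whereas (3.7) requires $r=k$. In the families of Section 2 the leading coefficients are $He_n(y)/n!$, and for real $y$ their signs oscillate. This is why the proof passes through Lemma 1 rather than through asymptotics of the actual recurrence coefficients.

Since the normalization is free, Theorem 2 applies to any kernel $\sum_n c_np_n(x)p_n(y_0)t^n$ built from orthogonal polynomials, provided $c_np_n(y_0)\ne0$ for all $n$. Suppose that such a kernel is the exponential of a polynomial in $x$ and that the orthogonality measure is positive. Then the measure belongs to the Meixner class or is an affine image of $(x^2+c^2)e^{-x^2/2}dx$.

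Kuznetsov and Yuan [8] obtained the Mehler kernel multiplied by a polynomial as a bilinear generating function for Wronskians of Hermite polynomials. Prefactors depending on $x$ lie outside (1.2), and we do not classify them here.
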